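\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cl}[1]{\mathsf{#1}}
\newcommand{\PP}{\cl{PP}}\newcommand{\CH}{\cl{CH}}\newcommand{\NP}{\cl{NP}}
\newcommand{\APP}{\cl{APP}}\newcommand{\QMA}{\cl{QMA}}\newcommand{\GapP}{\cl{GapP}}
\newcommand{\BQP}{\cl{BQP}}\newcommand{\SBQP}{\cl{SBQP}}\newcommand{\YQP}{\cl{YQP}^*}
\newcommand{\qpoly}{/\cl{qpoly}}
\newcommand{\poly}{\mathrm{poly}}\newcommand{\ii}{\mathrm{i}}
\newcommand{\F}{\mathbb F}\newcommand{\bits}{\{0,1\}}
\newcommand{\ket}[1]{|#1\rangle}\newcommand{\bra}[1]{\langle#1|}
\DeclareMathOperator{\E}{\mathbb E}\DeclareMathOperator{\tr}{tr}

\title{Quantum Advice is Unlikely to Predict $\PP$,\\ Even with Exponentially Small Advantage}
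\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yirka (Theory of Computing, 2025) proved that the Counting Hierarchy collapses if $\PP\subseteq\BQP\qpoly$. We show that a collapse already follows from algorithms that are barely better than a coin toss. If every $\PP$ language can be decided in quantum polynomial time with quantum advice and success probability $1/2+2^{-n^{1-\epsilon}}$, then $\CH=\PP=\APP$. There is also a constant $c>0$ such that success probability $1/2+2^{-cn}$ collapses the quasipolynomial-time Counting Hierarchy to its second level. This is optimal up to the value of $c$, since success probability $1/2+\Omega(2^{-n/2})$ is achievable for every language. We deduce that $\CH$ collapses if $\PP$ has $\QMA\qpoly$ protocols with $n^{1-\epsilon}$-qubit proofs. We also show unconditionally that, for every $k$, some $\PP$ language cannot be predicted with advantage $2^{-n^{1-\epsilon}}$ by circuits of size $n^k$ with quantum advice.
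\end{abstract}

\section{Introduction}

If small circuits cannot solve a hard problem, can they at least guess the answer slightly better than a coin? Results in the style of Karp and Lipton \cite{KL} give evidence that small circuits cannot solve such problems, by showing that otherwise a hierarchy collapses. By repetition, the same evidence applies to circuits with inverse-polynomial advantage over a coin. Repetition says nothing about smaller advantages. The question is especially pointed for $\PP$, whose languages are by definition decidable with \emph{some} advantage $2^{-\poly(n)}$, and for quantum advice, which gives advantage $2^{-n/2}$ on every language (Proposition~\ref{prop:all}).

Correcting an argument of Aaronson \cite{Aar06a}, Yirka \cite{Yir} proved that $\PP\subseteq\BQP\qpoly$ implies $\CH=\QMA=\YQP$. Here $\CH=\PP\cup\PP^{\PP}\cup\cdots$ is the Counting Hierarchy, and $\YQP$ is a class with untrusted, verifiable quantum advice. His proof shows that $\YQP$ lies in $\APP$, a $\PP$-low subclass of $\PP$, and applies the equality $\BQP\qpoly=\YQP/\cl{poly}$ of Aaronson and Drucker \cite{AD}. It follows that $\PP$ has no bounded-error circuits of size $n^k$ with quantum advice. Miloschewsky, Podder, and Rudolph \cite{MPR} have since extended the lowness result to $\cl{PromiseYQP}^*$. They also obtained the same collapse from $\cl{PromiseAWPP}\subseteq\cl{PromiseBQP}\qpoly$, by reduction to Yirka's hypothesis. Collapse theorems for the quantum-classical polynomial hierarchy appear in \cite{AGKR,Hua}. All of these concern bounded error.

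This route is closed when the advantage $\gamma$ is very small. Write $\BQP_\gamma\qpoly$ for the resulting class (Definition~\ref{def:adv}). For $\gamma=2^{-n^{1-\epsilon}}$ it contains every language that depends only on the first $2n^{1-\epsilon}$ input bits. By counting, it is not contained in $\YQP/\cl{poly}$, or even in $\cl{PSPACE}/\cl{poly}$.

In this note we show that the collapse holds nevertheless.
\begin{itemize}
\item If $\PP\subseteq\bigcup_{\epsilon>0}\BQP_{2^{-n^{1-\epsilon}}}\qpoly$, then $\CH=\PP=\APP$ (Theorem~\ref{thm:main}).
\item For an absolute constant $c>0$, if $\PP\subseteq\BQP_{2^{-cn}}\qpoly$, then the quasipolynomial-time Counting Hierarchy collapses to its second level (Theorem~\ref{thm:linear}).
\end{itemize}
The first hypothesis is true if $\epsilon=0$ is allowed, and the second is true for $c=1/2$. So, unless the quasipolynomial hierarchy collapses, the best advantage that quantum advice guarantees on $\PP$ is $2^{-\Theta(n)}$, as it is on arbitrary languages.

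Our primary technical contribution (Lemma~\ref{lem:extract}) starts from a quantum-advice predictor for a product of $T$ instances with correlation $\lambda^T$. It extracts a predictor for one instance with correlation $\lambda/4$. The new predictor is a normalized exponential sum, which is enough for lowness, and it involves no quantum state. To bring the collapse down to $\PP$, we let the weak algorithm act as the prover in many parallel copies of an interactive proof. It rarely succeeds, but it does so far more often than the soundness error permits for a false claim. For advantage $2^{-cn}$ we combine the lemma with a derandomized direct product and a recursion on the input length.

Our results also apply to quantum proofs combined with quantum advice, for which Aaronson \cite{Aar06b} showed $\QMA\qpoly\subseteq\cl{PSPACE}/\cl{poly}$. If $\PP$ has such protocols with $n^{1-\epsilon}$-qubit proofs, then $\CH=\APP$ (Corollary~\ref{cor:qma}). Yirka's hypothesis is the case of no proof at all. We also strengthen the unconditional lower bound of \cite{Aar06a,Yir} from bounded error to advantage $2^{-n^{1-\epsilon}}$ (Theorem~\ref{thm:lower}). The closest classical results treat exponentially small success probability for functions with long outputs, using nondeterministic reductions \cite{FL,TV,Dru}. For Boolean functions, black-box reductions face barriers at negligible advantage, even with nondeterminism \cite{SV,AASY}. Our reductions use exact counting instead.

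\section{Preliminaries}

This section fixes definitions and collects the standard tools that we need. Logarithms are base two, and $\|\cdot\|$ denotes the operator norm of a matrix.

\paragraph{Quantum advice and advantage}
Circuits use Hadamard, Toffoli, NOT, and $\mathrm{diag}(1,\ii)$ gates. By the Solovay--Kitaev theorem, other efficiently computable gate sets change the advantages below by at most a constant factor. Advice is trusted, and we may take it to be pure.

\begin{definition}\label{def:adv}
A language $L$ is in $\BQP_\gamma\qpoly$ if there are a polynomial-time quantum algorithm and states $\ket{\psi_n}$ on $\poly(n)$ qubits such that, given any $x\in\bits^n$ and $\ket{\psi_n}$, the algorithm outputs $L(x)$ with probability at least $(1+\gamma(n))/2$. We call $\gamma$ the \emph{advantage}.
\end{definition}

Thus $\BQP\qpoly$ is the case $\gamma=1/3$. Let $V_x$ be the algorithm's unitary on input $x$, and let $Z$ be the Pauli operator on its output qubit. Its \emph{observable} is the matrix $O(x)=\bra0V_x^\dagger ZV_x\ket0$ on the advice register, where $\ket0$ is the initial state of the ancillas. It is Hermitian, $\|O(x)\|\le1$, and
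\begin{equation}\label{eq:obs}
(-1)^{L(x)}\bra{\psi_n}O(x)\ket{\psi_n}\ge\gamma(n).
\end{equation}
Acceptance probabilities of uniform circuits, and the real and imaginary parts of the entries of $O(x)$, are $\GapP$ functions divided by a power of two \cite{FR}. The class $\GapP$ is closed under exponential sums and polynomial products \cite{FFK}.

The following is a variant of Aaronson's observation that quantum advice with unbounded error decides everything \cite{Aar05}.

\begin{proposition}\label{prop:all}
Every language is in $\BQP_{2^{-n/2}}\qpoly$.
\end{proposition}
\begin{proof}
The advice is $\bigl(\ket0\ket{0^n}+2^{-n/2}\sum_y(-1)^{L(y)}\ket1\ket y\bigr)/\sqrt2$. Controlled on the first qubit, XOR $x$ into the second register, and then measure that register. If the outcome is $0^n$, measure the first qubit in the Hadamard basis and output the result. Otherwise output a random bit.
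\end{proof}

\paragraph{APP and SBQP}
A language $L$ is in $\APP$ \cite{Li,Fen} if there are $f,g\in\GapP$ with $g>0$ and constants $a<b$ such that $f(x)/g(1^{|x|})$ lies in $[b,1]$ for $x\in L$ and in $[0,a]$ for $x\notin L$. It is in $\SBQP$ \cite{Kup} if, for some polynomial $u$, a polynomial-time quantum algorithm accepts members with probability at least $2\cdot2^{-u(n)}$ and nonmembers with probability at most $2^{-u(n)}$. Both classes lie in $\PP$. We write $\cl{qCH}$ for the Counting Hierarchy with time bounds $2^{\poly(\log n)}$.

\paragraph{Sums}
A \emph{sum of size $S$} is a function
\[
\phi(x)=2^{-a}\sum_{w\in\bits^b}C(x,w),
\]
where $C$ is a Boolean circuit with output in $\{-1,0,1\}$, and $a,b,|x|$ and the size of $C$ are integers in $[0,S]$. Adding or multiplying $k$ sums of size $S$ gives a sum of size $\poly(k)\cdot S$. A sum \emph{approximates} a $\bits$-valued function if it is everywhere within $1/10$ of it. A \emph{gap function} is a sum with $a=0$. The \emph{bits} of a gap function $g$ of size $n$ are the $n+2$ binary digits of $g+2^{n+1}$. The top bit says whether $g\ge0$.

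It is convenient to postpone rounding. With respect to a size parameter $n$, call a complex function \emph{explicit} if it equals $\sum_{w\in\bits^{\poly(n)}}c(x,w)$, where $|c|\le2^{\poly(n)}$ and, for every $P$, a circuit of size $\poly(n,P)$ computes $c$ to within $2^{-P}$. These circuits are non-uniform, so they may contain arbitrary constants. If they have oracle gates, the function is explicit \emph{relative to} those oracles. Explicit functions are closed under conjugation, polynomial products, and exponential sums. By rounding $c$ and counting in unary, a real explicit function is within any fixed constant of a sum of size $\poly(n)$ with the same oracle gates.

\paragraph{Error reduction}
For odd $P$, let $\mathrm{Maj}_P(t)=\sum t^{|b|}(1-t)^{P-|b|}$, summed over $b\in\bits^P$ of weight $|b|>P/2$. Then $\mathrm{Maj}_P(1-t)=1-\mathrm{Maj}_P(t)$, and $|\mathrm{Maj}_P(t)|\le2^P(0.11)^{P/2}\le(2/3)^P$ for $|t|\le1/10$. The next lemma is the usual lowness argument \cite{Li,Fen}. It matters for us that its bound is linear in $S$.

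\begin{lemma}\label{lem:subst}
Let $\phi$ be a sum of size $S_0$ whose circuit has oracle gates for Boolean functions, each approximated by a sum of size $S$. For every $P$, an oracle-free sum of size $\poly(S_0,P)\cdot S$ within $2^{-P}$ of $\phi$ can be constructed in time $\poly(S_0,P,S)$.
\end{lemma}
\begin{proof}
Use the majority polynomial to reduce the errors of the approximating sums to $\eta=2^{-P-3S_0}$. Sum additionally over guesses for the answers of all oracle gates. Multiply each term, for each gate, by the approximation at that gate's query if the guess is $1$, and by one minus it otherwise. With exact values this would give $\phi$. The error is at most $2^{2S_0}((1+\eta)^{S_0}-1)\le2^{-P}$.
\end{proof}

\paragraph{Three useful facts}
The first fact is the interactive proof of Lund, Fortnow, Karloff, and Nisan \cite{LFKN}. For repetition, see \cite[Appendix C]{Gol}.

\begin{lemma}\label{lem:lfkn}
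Every language in $\cl P^{\PP}$ has a public-coin interactive proof with perfect completeness and soundness error $1/2$ whose honest prover is a deterministic polynomial-time machine with a $\PP$ oracle. Running $t$ copies in parallel, $k$ times in sequence, gives soundness error $2^{-tk}$.
\end{lemma}

The second is due to Toda and Ogiwara \cite{TO} and Tarui \cite{Tar}.

\begin{lemma}\label{lem:np}
A Boolean function with a nondeterministic circuit of size $S$ equals a gap function of size $\poly(S)$.
\end{lemma}
\begin{proof}
By Valiant--Vazirani hashing \cite{VV} and a union bound, there are $\poly(S)$ hash conditions such that every accepted input has exactly one witness under at least one of them. If $N_j$ counts the witnesses under condition $j$, take $1-\prod_j(1-N_j)$.
\end{proof}

The third is the generator of Impagliazzo and Wigderson \cite{IW}, which builds on \cite{NW}.

\begin{lemma}\label{lem:iw}
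There is $c_0>0$ such that for every large even $\ell$ there are $d_0=O(\ell)$, with $d_0\ge2\ell$, and maps $\xi_1,\dots,\xi_\ell:\bits^{d_0}\to\bits^\ell$ with the following properties.
\begin{enumerate}
\item[(a)] For every $E\subseteq\bits^\ell$ and $\delta>0$, the fraction of $i$ with $\xi_i(y)\in E$ exceeds $|E|2^{-\ell}+\delta$ with probability at most $2e^{-c_0\delta^2\ell}$ over uniform $y$.
\item[(b)] For every $i$ there is a bijection $y_i:\bits^\ell\times\bits^{d_0-\ell}\to\bits^{d_0}$ with $\xi_i(y_i(\xi,\sigma))=\xi$. For each $j\ne i$, the value $\xi_j(y_i(\xi,\sigma))$ depends only on $\sigma$ and a fixed set of at most $\ell/16$ bits of $\xi$.
\end{enumerate}
All these maps have circuits of size $\poly(\ell)$.
\end{lemma}
\begin{proof}
Take sets $I_1,\dots,I_\ell\subseteq[\ell]\times[32]$ of size $\ell$ with pairwise intersections at most $\ell/16$. The graphs of random functions will do. Let $y$ consist of $w\in\bits^{32\ell}$ and a walk $v_1,\dots,v_\ell$ on a strongly explicit $8$-regular expander on $\bits^\ell$. Put $\xi_i(y)=w|_{I_i}\oplus v_i$. For fixed $w$, (a) is the Chernoff bound for expander walks with a different test at each step \cite{Hea}. For (b), let $\sigma$ be the walk together with the bits of $w$ outside $I_i$.
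\end{proof}

\section{Results}

We begin with the main technical lemma. Our approach is as follows. Taking the trace of a high power removes the advice state, as in proofs that $\QMA\subseteq\PP$ \cite{Vya,MW}. This leaves a bounded scalar predictor for many instances. We then average out these instances one at a time, using lists of labeled samples. The predictor's norm starts at most $1$ and ends no smaller than its correlation, so at some step the norm does not drop much. That step supplies a predictor for a single instance.

\begin{lemma}\label{lem:extract}
Let $\mu$ be a distribution on $\bits^d$, and let $F$ map $\bits^d$ to the complex unit circle. Let $O(z_1,\dots,z_T)$ be $2^m\times2^m$ matrices of norm at most $1$, where $m\ge1$, and suppose
\[
\Bigl\|\E_{z_1,\dots,z_T\sim\mu}\bigl[F(z_1)\cdots F(z_T)\,O(z_1,\dots,z_T)\bigr]\Bigr\|\ge\lambda^T>0 .
\]
Let $q\ge2$ be even and $K\ge256q/\lambda^2$. Let $\mathcal Z$ be a distribution on lists $(\zeta_1,\dots,\zeta_K)$ whose entries are $q$-wise independent with law $\mu$. Then there are a function $\phi$ with
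\[
\E_\mu|\phi|^q=1\qquad\text{and}\qquad\E_\mu[\phi F]\ge\lambda/4
\]
and at most $2mT$ lists in the support of $\mathcal Z$ for which the following holds. If the entries of $O$ are explicit and $d,m,T,\log K\le\poly(n)$, then $\phi$ is explicit relative to any oracles that allow the maps $k\mapsto(\zeta_k,F(\zeta_k))$ of these lists to be computed in size $\poly(n,P)$, with $F$ to precision $2^{-P}$.
\end{lemma}

\begin{proof}
Let $M$ be the expectation in the hypothesis, and put $N=2mT$ and $\kappa=\lambda/2$. Group $z_1,\dots,z_N$ into $T$-tuples $\mathbf z_1,\dots,\mathbf z_{2m}$, and define
\[
h_N(z_1,\dots,z_N)=2^{-m}\tr\bigl(O(\mathbf z_1)^\dagger O(\mathbf z_2)\cdots O(\mathbf z_{2m-1})^\dagger O(\mathbf z_{2m})\bigr).
\]
Let $F_j=\overline F$ if $z_j$ belongs to an odd-numbered tuple, and $F_j=F$ otherwise. Then $|h_N|\le1$ and
\[
\E\Bigl[h_N\prod_jF_j(z_j)\Bigr]=2^{-m}\tr\bigl((M^\dagger M)^m\bigr)\ge2^{-m}\lambda^N\ge\kappa^N .
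\]
Draw independent lists $(\zeta_{j,k})_{k\le K}\sim\mathcal Z$ for $j=1,\dots,N$, and define
\[
h_{j-1}(z_{<j})=\frac1K\sum_{k}h_j(z_{<j},\zeta_{j,k})\,F_j(\zeta_{j,k}).
\]
Write $\|\cdot\|_q$ for the $L_q$ norm over both the points $z_j\sim\mu$ and the lists. We have $\|h_N\|_q\le1$ and $\|h_0\|_q\ge|\E h_0|\ge\kappa^N$. Take the least $j\ge1$ with $\|h_j\|_q\le\kappa^{N-j}$, and put $\tau=\kappa^{N-j}$. Then $\|h_{j-1}\|_q\ge\kappa\tau$.

For independent copies $X_k$ of a complex random variable $X$, symmetrization and Khintchine's inequality give
\[
\Bigl\|\frac1K\sum_kX_k-\E X\Bigr\|_q\le2\sqrt{q/K}\,\|X\|_q\le\frac\kappa4\|X\|_q .
\]
Since $q$ is even, $q$-wise independence suffices. Consider the following functions of $z_{<j}$ and of the lists numbered above $j$:
\[
U=\bigl|\E_{z\sim\mu}h_j(z_{<j},z)F_j(z)\bigr|,\qquad V=\bigl(\E_{z\sim\mu}|h_j(z_{<j},z)|^q\bigr)^{1/q}.
\]
We have $\|V\|_q\le\tau$. Applying the inequality to the $j$-th list gives $\|U\|_q\ge\kappa\tau-\kappa\tau/4$. By the triangle inequality, some choice of $z_{<j}$ and of the later lists therefore has
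\[
U\ge\kappa V/2+\kappa\tau/4 .
\]
Fix this choice. Let $\phi$ be $h_j(z_{<j},\cdot)/V$, conjugated if $F_j=\overline F$ and multiplied by a suitable phase. Then $\E_\mu|\phi|^q=1$ and $\E_\mu[\phi F]=U/V\ge\lambda/4$.

Finally, $V\ge U\ge\kappa^N/4\ge2^{-\poly(n)}$. Unrolling the recursion writes $h_j$ as an average, over at most $K^N$ index tuples, of $h_N$ times values of the $F_i$ on the lists. So $\phi$ is explicit as claimed.
\end{proof}

Next we show that small approximating sums collapse the hierarchy. Let $A(n)$ be the least $S$ such that every bit of every gap function of size $n$ is approximated by a sum of size $S$.

\begin{lemma}\label{lem:collapse}
If $A(n)\le\poly(n)$, then every language in $\CH$ is approximated at each length by a sum of polynomial size, and $\CH=\NP^{\PP}$. If $A(n)\le2^{\poly(\log n)}$, then $\cl{qCH}=\cl{NTIME}(2^{\poly(\log n)})^{\PP}$.
\end{lemma}
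\begin{proof}
Let $L\in\PP^{L'}$, and suppose we have approximating sums for $L'$ at the lengths queried. Membership in $L$ is given by the sign of an odd-valued gap function with oracle gates for $L'$. Lemma~\ref{lem:subst} produces an oracle-free sum with the same sign. Its numerator is a gap function $g$, say of size $n$, whose top bit is $L$. Thus $L$ is approximated by a sum of size $A(n)$. Induction on the level gives the first claim.

A nondeterministic machine with a $\PP$ oracle can carry out this induction, provided it can certify the sums that it guesses. Given $g$, it guesses sums $\phi_0,\dots,\phi_{n+1}$ and checks with one query that
\[
\sum_x\Bigl[\sum_j\phi_j(x)^2(1-\phi_j(x))^2+\Bigl(g(x)+2^{n+1}-\sum_j2^j\phi_j(x)\Bigr)^2\Bigr]\le\eta^2,\qquad\eta=2^{-n-5}.
\]
Error-reduced approximations of the bits of $g$, of size $\poly(n)A(n)$, pass this test. Conversely, if the test passes, each $\phi_j(x)$ is within $2\eta$ of a bit. These bits represent an integer within $\eta+2^{n+3}\eta<1$ of $g(x)+2^{n+1}$, so they are correct. At the last level, one more query evaluates the sum at the input. The running time is a constant-fold composition of polynomials and $A$. This gives $\CH=\NP^{\PP}$. The same argument gives the last claim, since quasipolynomials are also closed under composition.
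\end{proof}

\paragraph{Advantage $2^{-n^{1-\epsilon}}$}
The next two lemmas assume
\begin{equation}\label{eq:H}
\PP\subseteq\bigcup_{\epsilon>0}\BQP_{2^{-n^{1-\epsilon}}}\qpoly.\tag{H}
\end{equation}
Fix a $\PP$-complete language $L_0$ whose instances can be padded to any greater length. Let $L_\oplus$ consist of the tuples $(x_1,\dots,x_t,r)$, with $x_i\in\bits^s$ and $r\in\bits^t$, for which $\sum_ir_iL_0(x_i)$ is odd. Encode them with a length $O(st)$ that depends only on $s$ and $t$. Multiplying nonzero $\GapP$ functions shows that $L_\oplus\in\PP$. Let $O(x_1,\dots,x_t,r)$ be the observable that \eqref{eq:H} provides for $L_\oplus$. Its advantage $\gamma$ is at least $2^{-O((st)^{1-\epsilon})}$ for a fixed $\epsilon>0$. Hence, for any $R\ge1$, we can choose
\begin{equation}\label{eq:t}
t=\poly(s,R),\quad t\ge2,\qquad\text{so that}\qquad\gamma\ge2^{-t/R}.
\end{equation}

\begin{lemma}\label{lem:poly}
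Under \eqref{eq:H}, $A(n)\le\poly(n)$.
\end{lemma}
\begin{proof}
The bits of gap functions are computable in polynomial time with an oracle for $L_0$. By Lemma~\ref{lem:subst}, it suffices to approximate $L_0$ on $\bits^s$ by a sum of size $\poly(s)$. Let $F=(-1)^{L_0}$.

Given any distribution $\mu_0$ on $\bits^s$, let $\mu$ be the mixture of $\mu_0$ and the uniform distribution with weights $0.99$ and $0.01$. By \eqref{eq:obs} and \eqref{eq:t} with $R=1$, the matrices $O(x_1,\dots,x_t,1^t)$ satisfy the hypothesis of Lemma~\ref{lem:extract} with $T=t$ and $\lambda=1/2$. Take $q=2s+8$, $K=1024q$, and lists of independent samples. These lists and their labels can be hard-wired, so $\phi$ is explicit without oracles. We have $\E_\mu[\phi F]\ge1/8$. Every point has $\mu$-mass at least $2^{-s-7}$, so $|\phi|\le2$. Rounding $\operatorname{Re}\phi/3$ to within $0.005$ gives a sum $\phi'$ with
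\[
|\phi'|\le1\qquad\text{and}\qquad\E_{\mu_0}[\phi'F]\ge0.03 .
\]
Its size is bounded by a polynomial in $s$ that does not depend on $\mu_0$.

We now use the minimax theorem, as in the proof of the hard-core lemma \cite{Imp}. It gives a distribution on such sums with $\E[\phi'(x)]F(x)\ge0.03$ for every $x$. By Hoeffding's inequality, some average $\bar\phi$ of $O(s)$ of them, their number a power of two, has $\bar\phi(x)F(x)\ge0.02$ for every $x$. Then $(1-\bar\phi)/2$ lies in $[0.51,1]$ on $L_0$ and in $[0,0.49]$ off it. Apply $\mathrm{Maj}_P$ with a large constant $P$.
\end{proof}

This already gives $\CH=\NP^{\PP}$. To go further we use the quantum Goldreich--Levin measurement of Adcock and Cleve \cite{AC}. As in \cite{MW,Yir}, the unknown state is replaced by the maximally mixed state and is reused.

\begin{lemma}\label{lem:uniform}
Assume \eqref{eq:H}. For every $L\in\NP^{\PP}$ and polynomial $q$, there are a polynomial $u$ and a polynomial-time quantum algorithm without advice that accepts each $x\in L$ with probability at least $2^{q(|x|)-u(|x|)}$, and each $x\notin L$ with probability at most $2^{-u(|x|)}$.
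\end{lemma}
\begin{proof}
Write $x\in L\iff\exists w\in\bits^{b}\ (x,w)\in L'$, with $L'\in\cl P^{\PP}$ and $b$ a polynomial in $|x|$. Take the protocol of Lemma~\ref{lem:lfkn} for $L'$. We may assume that the honest prover makes exactly $J$ queries to $L_0$, all of length $s$, whatever answers it receives. Here $J$ and $s$ are polynomials in $|x|$. Choose $t$ by \eqref{eq:t} with $R=4J$, so that $\gamma^{2J}\ge2^{-t/2}$. Let $\ket\psi$ be the corresponding advice for $L_\oplus$, on $m$ qubits.

For $\mathbf x\in(\bits^s)^t$ and $a\in\bits^t$, define the Hermitian matrix
\[
K_{\mathbf x,a}=\E_{r\in\bits^t}(-1)^{a\cdot r}O(\mathbf x,r).
\]
These are Kraus operators of an efficient measurement on $m$ qubits that may abort. To perform it, prepare $r$ in uniform superposition, apply $V_{\mathbf x,r}^\dagger ZV_{\mathbf x,r}$, and measure $r$ in the Hadamard basis to get $a$. Then measure the ancillas and abort unless they are zero. Let $K_{\mathbf x}$ be the operator for the correct answers $a_i=L_0(x_i)$. By \eqref{eq:obs}, $\bra\psi K_{\mathbf x}\ket\psi\ge\gamma$.

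Our algorithm picks $w$ uniformly and prepares $J$ maximally mixed registers of $m$ qubits. It simulates $t$ parallel copies of the protocol on $(x,w)$, and does this $k=b+mJ+q$ times in sequence. In each run, it answers the $j$-th queries of the $t$ provers together, by applying the measurement to register $j$. The registers are never reset. It accepts if nothing aborts and all $tk$ verifiers accept.

If $x\notin L$, the simulated provers are simply a cheating strategy, since they see only the coins revealed so far. The acceptance probability is at most $2^{-tk}$.

Suppose $(x,w)\in L'$. When all answers are correct, the coins $\omega$ of one run determine its query tuples $\mathbf x_1,\dots,\mathbf x_J$. Put $K_\omega=K_{\mathbf x_1}\otimes\dots\otimes K_{\mathbf x_J}$ and $M=\E_\omega K_\omega$. The matrix $M$ is Hermitian, and testing it on $\ket\psi^{\otimes J}$ gives $\|M\|\ge\gamma^J$. By convexity of the squared Frobenius norm, the probability that all answers in all runs are correct is
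\[
2^{-mJ}\E\|K_{\omega_k}\cdots K_{\omega_1}\|_{\mathrm F}^2\ge2^{-mJ}\|M^k\|_{\mathrm F}^2\ge2^{-mJ}\gamma^{2Jk}\ge2^{-mJ-tk/2}.
\]
So $x\in L$ is accepted with probability at least $2^{-b-mJ-tk/2}=2^{q-k-tk/2}\ge2^{q-tk}$. Take $u=tk$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
If $\PP\subseteq\bigcup_{\epsilon>0}\BQP_{2^{-n^{1-\epsilon}}}\qpoly$, then $\CH=\PP=\SBQP=\APP$.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:collapse}, \ref{lem:poly}, and~\ref{lem:uniform} give $\CH=\NP^{\PP}\subseteq\SBQP\subseteq\PP$.

Let $L\in\CH$. By Lemma~\ref{lem:collapse}, it is approximated at length $n$ by a sum of size $S=\poly(n)$. Let strings $a$ of length $b=\poly(n)$ encode all sums $\phi_a$ of size $S$ on $n$ bits, with invalid strings encoding zero. The language $\{(1^n,a):\phi_a\text{ approximates }L\text{ at length }n\}$ is in $\CH=\NP^{\PP}$. Apply Lemma~\ref{lem:uniform} to it with $q\ge b+S+10$, and let $\pi(a)$ be the acceptance probability on $(1^n,a)$. Some $a$ is in this language, and $|\phi_a|\le2^S$ for every $a$. Therefore
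\[
\left|\frac{\sum_a\pi(a)\phi_a(x)}{\sum_a\pi(a)}-L(x)\right|\le\frac1{10}+2^{b-q}(2^S+1)\le0.11 .
\]
Clearing powers of two writes this ratio as $f(x)/g(1^n)$ with $f,g\in\GapP$ and $g>0$. Then $(3f+g)/5g$ lies in $[0.7,0.9]$ for $x\in L$ and in $[0.1,0.3]$ otherwise. So $L\in\APP$.
\end{proof}

\paragraph{Advantage $2^{-cn}$}
Each instance in $L_\oplus$ costs $s$ input bits, which is too many for a linear exponent. We will instead generate $\ell$ instances from $O(\ell)$ bits. The price is that the lists of labeled samples become exponentially long. However, their labels come from gap functions with half as many input bits, so we can recurse. In the next lemma, a \emph{table} is a gap function of size $n\cdot\poly(s)$ on at most $s/2$ bits, accessed through its bits.

\begin{lemma}\label{lem:step}
There are constants $c,C>0$ such that $\PP\subseteq\BQP_{2^{-cn}}\qpoly$ implies the following for all large $n$. Let $g$ be a gap function of size $n$ on $s\ge C\log n$ bits, let $p\in[8n^2,16n^2]$ be prime, and let $\kappa\in\F_p$. Then the indicator of $g(x)\equiv\kappa\pmod p$ is within $1/20$ of a real function that is explicit relative to $\poly(n)$ tables.
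\end{lemma}
\begin{proof}
Put $\rho=10^{-4}$, and fix $\delta>0$ with $32e\sqrt\delta\le\rho/4$. We twice use the geometric sum bound
\begin{equation}\label{eq:geo}
\Bigl|\frac1N\sum_{\alpha=0}^{N-1}e^{\ii\omega\alpha}\Bigr|\le\frac{\pi}{N\operatorname{dist}(\omega,2\pi\mathbb Z)}.
\end{equation}

\emph{Step 1: encoding $g$ by phases.}
We start with a low-degree extension \cite{BF}. Let $h=\lceil\log n\rceil$ and $D=\lceil s/h\rceil$. Identify $\bits^s$ with a subset of the grid $\{0,\dots,2^h-1\}^D\subseteq\F_p^D$. Let $\Lambda_x$ be the Lagrange polynomial of $x$ on this grid, with its values read as integers in $[0,p)$. For $u\in\F_p^D$, define the integer
\[
G(u)=p2^{s+n}+\sum_{x\in\bits^s}\Lambda_x(u)g(x).
\]
This is a gap function of size $n\cdot\poly(s)$, with values in $[2^B]$ for $B=3n$. Modulo $p$, it extends $g$ and is a polynomial of degree at most $D2^h\le p/4$.

Let $\Delta=2^{B+3}+1$ and $\Theta=[\frac\pi{2\Delta},\frac{3\pi}{2\Delta}]$. We claim that there are integers $\alpha_1,\dots,\alpha_J\in[0,100\Delta)$, with $10^5B\le J=O(B)$, such that
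\begin{equation}\label{eq:orth}
\Bigl|\frac1J\sum_j\cos(\theta\alpha_ja)\cos(\theta\alpha_jb)-\frac{\mathbf 1[a=b]}2\Bigr|\le0.05\qquad\text{for all }\theta\in\Theta,\ a,b\in[2^B].
\end{equation}
For a uniform $\alpha$ and $1\le k\le2^{B+1}$, \eqref{eq:geo} gives $|\E\cos(\theta\alpha k)|\le0.02$. So each summand has mean within $0.02$ of $\mathbf 1[a=b]/2$. The summands are $200\Delta2^B$-Lipschitz in $\theta$, so passing to a net of $O(2^B)$ points of $\Theta$ costs $0.01$. Hoeffding's inequality with deviation $0.02$, and a union bound over the net and $a,b$, prove the claim.

Let $X=\F_p^D\times[J]$, and let $\ell$ be the least even integer with $2^\ell\ge|X|$. For $C$ and $n$ large, $s\le\ell\le4s$. Regard $X$ as a subset of $\bits^\ell$ of density at least $1/4$. Put $a(u,j)=\alpha_jG(u)$ on $X$, and $a=0$ elsewhere. With the maps of Lemma~\ref{lem:iw}, define a gap function of size $\poly(n)$ on $d=d_0+\ell=O(\ell)$ bits by
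\[
g_1(y,r)=\sum_{i=1}^\ell r_i\,a(\xi_i(y)).
\]
Put $\lambda=2^{-2cd-1}$ and $\beta=\lambda/4$. Let $K$ be the least power of two with $K\ge\beta^{-4}\delta^{-2}$. Choose the absolute constant $c\le1$ small enough that, for large $\ell$,
\begin{equation}\label{eq:c}
\log K\le\ell/16,\qquad\beta^{-2}\le e^{\delta^2\ell},\qquad\beta^{-2}\bigl(2e^{-c_0\delta^2\ell}\bigr)^{1/2}\le\delta .
\end{equation}

\emph{Step 2: from a $\PP$ language to a phase predictor.}
We apply the hypothesis to one fixed language. Its input consists of a gap function $g_1$ on $d$ bits given by its circuit, integers $\Delta$ and $v$ in binary, and $z=(z_1,\dots,z_T)\in(\bits^d)^T$. With $\Gamma(z)=\sum_bg_1(z_b)$ and $R=2Td$, the input is accepted when
\[
\prod_{j=0}^{8R-1}\bigl((2j+1)\Delta-2(\Gamma(z)-v)\bigr)<0 .
\]
The product is a $\GapP$ function, so the language is in $\PP$. When $\Delta$ is odd and $0\le\Gamma(z)-v\le8R\Delta$, the product is nonzero and has the sign of $\cos(\pi(\Gamma(z)-v)/\Delta)$.

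Fix $g_1$ and $\Delta$ as in Step 1. Let $U$ be the sum of $R$ independent uniform elements of $\{0,\dots,8\Delta-1\}$. Let $M$ be the least power of two such that $\Gamma(z)-U$ always lies in $[-M/2,M/2)$, and write $v$ with $\log M$ bits. Since $\log M\le\poly(n)+O(\log T)$, we can choose $T=\poly(n)$ so that $4M\le2^T$ and the whole input has a fixed length at most $R$. Let $O(v,z)$ and $\ket\psi$ be the observable and advice at this length. The advantage is at least $\gamma=2^{-cR}$, so \eqref{eq:obs} gives, for every $z$,
\begin{equation}\label{eq:osc}
\E_U\bigl[\cos(\pi U/\Delta)\,\bra\psi O(\Gamma(z)-U,z)\ket\psi\bigr]\ge\gamma\E_U\cos^2(\pi U/\Delta)=\gamma/2 .
\end{equation}
Expand $O(v,z)=\sum_\theta e^{\ii\theta v}O_\theta(z)$ over the $M$ multiples $\theta$ of $2\pi/M$ in $(-\pi,\pi]$. Each $O_\theta(z)$ has explicit entries and norm at most $1$. In \eqref{eq:osc}, the term $e^{\ii\theta\Gamma(z)}\bra\psi O_\theta(z)\ket\psi$ has coefficient $\E[\cos(\pi U/\Delta)e^{-\ii\theta U}]$. If $|\theta|\notin\Theta$, this coefficient has modulus at most $4^{-R}$ by \eqref{eq:geo}. Such terms contribute at most $M4^{-R}\le\gamma/4$ in total. Averaging over uniform $z$, and taking adjoints if necessary, we find $\theta\in\Theta$ with
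\[
\bigl\|\E_z e^{\ii\theta\Gamma(z)}O_\theta(z)\bigr\|\ge\gamma/(4M)\ge\lambda^T .
\]

Apply Lemma~\ref{lem:extract} with $F=e^{\ii\theta g_1}$, uniform $\mu$, and $q=4$, noting that $K\ge1024/\lambda^2$. As lists, use the first $K$ values of random polynomials of degree at most three over $\F_{2^d}$. We obtain $\phi(y,r)$ with
\[
\E|\phi|^4=1\qquad\text{and}\qquad\E[\phi F]\ge\beta .
\]
For each list, $F(\zeta_k)$ is determined by the values of $G$ at $\ell$ points, each computed from $k$ by a circuit of size $\poly(s)$. As functions of $k$, these values are tables, because $\log K\le s/2$. So $\phi$ is explicit relative to $\poly(n)$ tables.

\emph{Step 3: from correlation to approximation on average.}
Let $f(\xi)=\cos(\theta a(\xi))$. We construct a real function $\nu$, explicit relative to $\poly(n)$ tables, with $\E_\xi|\nu-f|\le8\sqrt\delta$.

Define the unnormalized $\ell$-qubit vector $\ket{\phi_y}=2^{-\ell/2}\sum_r\phi(y,r)\ket r$. By convexity, $\E_y\|\phi_y\|^4\le1$. Let $\Pi_i$, which depends on $y$, project qubit $i$ onto $(\ket0+e^{-\ii\theta a(\xi_i(y))}\ket1)/\sqrt2$. For $S\subseteq[\ell]$ put $\Pi_S=\prod_{i\in S}\Pi_i$ and $W(S)=\E_y\|\Pi_S\phi_y\|^2$. Then
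\[
W(\emptyset)\le1\qquad\text{and}\qquad W(S)\ge W([\ell])=\E_y|\E_r\phi F|^2\ge\beta^2 .
\]
Take a largest $S$ with $W(S)\le(1-\delta)^{|S|}$. By \eqref{eq:c}, $|S|\le\delta\ell$. Put $w_y=\Pi_S\phi_y/\sqrt{W(S)}$. Using the maximality of $S$ for the last bound, we have
\[
\E_y\|w_y\|^2=1,\qquad\E_y\|w_y\|^4\le\beta^{-4},\qquad\E_y\|(I-\Pi_i)w_y\|^2\le\delta\quad(i\notin S).
\]

For $i\notin S$ let $N_i(y)=\bra{w_y}\mathsf X_i\ket{w_y}$, where $\mathsf X_i$ is the Pauli $X$ operator on qubit $i$. A unit vector in the range of $\Pi_i$ has $\mathsf X_i$-expectation $f(\xi_i(y))$. The standard bound on trace distance in terms of fidelity gives
\[
\bigl|N_i(y)-f(\xi_i(y))\|w_y\|^2\bigr|\le2\|w_y\|\,\|(I-\Pi_i)w_y\| .
\]
By Cauchy--Schwarz, the right side has mean at most $2\sqrt\delta$. Define
\[
\nu_0(\xi)=\E_\sigma\frac1\ell\sum_{i\notin S}N_i(y_i(\xi,\sigma)),\qquad\omega(\xi)=\E_\sigma\frac1\ell\sum_{i=1}^\ell\|w_{y_i(\xi,\sigma)}\|^2 .
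\]
Then $\E_\xi|\nu_0-f\omega|\le2\sqrt\delta+|S|/\ell\le2\sqrt\delta+\delta$.

The function $\omega$ is the density of $\xi_i(y)$ when $i$ is uniform and $y$ has density $\|w_y\|^2$. By Lemma~\ref{lem:iw}(a), Cauchy--Schwarz, and \eqref{eq:c}, this random variable lies in any set $E$ with probability at most
\[
|E|2^{-\ell}+\delta+\beta^{-2}\bigl(2e^{-c_0\delta^2\ell}\bigr)^{1/2}\le|E|2^{-\ell}+2\delta .
\]
Hence $\E|\omega-1|\le4\delta$, and $\E|\nu_0-f|\le2\sqrt\delta+5\delta$.

To obtain $\nu$, replace the average over $\sigma$ in $\nu_0$ by an average over the first $K$ values $\sigma_k$ of a random affine map on $\F_{2^{d_0-\ell}}$. These values are pairwise independent. The quantity being averaged has second moment at most $\beta^{-4}$ over $(\xi,\sigma)$. So some fixed affine map gives $\E_\xi|\nu-\nu_0|\le\beta^{-2}/\sqrt K\le\delta$, and then $\E|\nu-f|\le8\sqrt\delta$.

To see that $\nu$ is explicit, write $N_i(y)=\bra{\phi_y}\Pi_S\mathsf X_i\ket{\phi_y}/W(S)$. Besides $\phi$, this involves $a(\xi_j(y))$ only for $j\in S$, and hence only for $j\ne i$. At $y=y_i(\xi,\sigma_k)$, the required value of $G$ depends only on $k$ and on $\ell/16$ bits of $\xi$, by Lemma~\ref{lem:iw}(b). That is at most $\ell/8\le s/2$ bits in all, so one more table for each pair $(i,j)$ suffices.

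\emph{Step 4: from the average to every input.}
The values of $\nu$ may be very large, so we decode with a polynomial that tolerates this. Let $N=\lceil4(s+1)/\rho\rceil$, and take directions $b_1,\dots,b_N\in\F_p^D$, to be fixed below. On input $x$, consider the $Q=N(p-1)J$ positions
\[
(x+\tau b_k,\,j)\in X,\qquad k\in[N],\ \tau\in\F_p\setminus\{0\},\ j\in[J].
\]
Let $\mathbf f,\boldsymbol\nu\in\mathbb R^Q$ be the values of $f$ and $\nu$ at these positions.

A \emph{candidate} is an array of integers $G'_{k,\tau}\in[2^B]$ such that each map $\tau\mapsto G'_{k,\tau}\bmod p$ is a polynomial of degree at most $p/4$, and these $N$ polynomials share a constant term, called the \emph{value}. Its \emph{signature} is the vector $(\cos(\theta\alpha_jG'_{k,\tau}))\in[-1,1]^Q$. The array $G(x+\tau b_k)$ is a candidate with value $g(x)\bmod p$ and signature $\mathbf f$. A candidate with another value agrees with it in at most half the entries. If $\mathbf f'$ is the signature of such a candidate, \eqref{eq:orth} gives
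\[
\langle\mathbf f,\mathbf f\rangle\ge0.45Q\qquad\text{and}\qquad\langle\mathbf f,\mathbf f'\rangle\le0.3Q .
\]

For $\mathbf e\in\{\pm1\}^Q$, let $\Phi(\mathbf e)$ indicate that some candidate of value $\kappa$ has a signature whose inner product with $\mathbf e$ is at least $3Q/8$, the cosines being computed to within $0.005$. This has a nondeterministic circuit of size $\poly(n)$. Its multilinear extension is
\[
\widetilde\Phi(\mathbf t)=\sum_{\mathbf e}\Phi(\mathbf e)\prod_{i=1}^Q\frac{1+\mathbf e_i\mathbf t_i}2 .
\]
By Lemma~\ref{lem:np}, $x\mapsto\widetilde\Phi(\boldsymbol\nu)$ is explicit relative to the tables. It remains to show that it is close to $\chi=\mathbf 1[g(x)\equiv\kappa]$.

Let $\mathbf e$ have independent coordinates with means $\mathbf f$. There are at most $2^{BQ/J}$ candidates. By Hoeffding's inequality, every signature $\mathbf f'$ satisfies $|\langle\mathbf e-\mathbf f,\mathbf f'\rangle|\le0.02Q$, except with probability at most $2^{1+BQ/J}e^{-2\rho Q}\le e^{-\rho Q}$. When this holds, $\Phi=\chi$ throughout the Hamming ball of radius $\rho Q$ about $\mathbf e$.

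For $I\subseteq[Q]$, the mixed derivative $\partial_I(\widetilde\Phi-\chi)(\mathbf f)$ is the mean of $(\Phi(\mathbf e)-\chi)\prod_{i\in I}\mathbf e_i$ after the coordinates in $I$ are resampled uniformly. Its modulus is thus at most $e^{-\rho Q}$ if $|I|\le\rho Q$, and at most $1$ otherwise. In both cases it is at most $e^{|I|-\rho Q}$. Expanding $\widetilde\Phi$ about $\mathbf f$ gives
\[
|\widetilde\Phi(\boldsymbol\nu)-\chi|\le e^{-\rho Q}\prod_{i=1}^Q\bigl(1+e|\boldsymbol\nu_i-\mathbf f_i|\bigr)=\exp\Bigl(-\rho Q+\frac QN\sum_kY_k\Bigr),
\]
where $Y_k$ is the mean of $\ln(1+e|\nu-f|)$ over the positions with index $k$.

Choose the directions independently and uniformly. Each point $x+\tau b_k$ is then uniform, and $|\nu-f|$ has mean at most $32\sqrt\delta$ on $X$. By Jensen's inequality, $\E e^{Y_k}\le1+32e\sqrt\delta\le e^{\rho/4}$. Markov's inequality gives $\Pr[\sum_kY_k>\rho N/2]\le e^{-\rho N/4}<2^{-s}$. So one choice of directions makes the error at most $e^{-\rho Q/2}\le1/20$ for every $x$.
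\end{proof}

\begin{theorem}\label{thm:linear}
There is a constant $c>0$ such that $\PP\subseteq\BQP_{2^{-cn}}\qpoly$ implies
\[
\cl{qCH}=\cl{NTIME}\bigl(2^{\poly(\log n)}\bigr)^{\PP}.
\]
In particular, $\cl{qCH}$ collapses to its second level.
\end{theorem}
\begin{proof}
Define $A(s,n)$ like $A(n)$, but for gap functions on at most $s$ bits, and let $n$ be large. A function on fewer than $C\log n$ bits can be stored in a circuit of size $\poly(n)$. For any other $g$, Lemmas~\ref{lem:step} and~\ref{lem:subst} give approximating sums for all the indicators $\mathbf 1[g(x)\equiv\kappa\bmod p]$, of size $\poly(n)$ times the size needed for the tables. The primes in $[8n^2,16n^2]$ have product greater than $2^{n+2}$. So a circuit of size $\poly(n)$ computes the bits of $g$ from these indicators by Chinese remaindering. Applying Lemma~\ref{lem:subst} again,
\[
A(s,n)\le\poly(n)\cdot A\bigl(\lfloor s/2\rfloor,\ n\cdot\poly(s)\bigr).
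\]
Starting from $s=n$, the recursion ends within $\log n$ steps, and the second argument stays below $n^{O(\log n)}$. Hence $A(n)\le n^{O(\log^2n)}$, and Lemma~\ref{lem:collapse} applies.
\end{proof}

\paragraph{Consequences}
In a $\QMA\qpoly$ protocol, the verifier receives trusted quantum advice and an untrusted quantum proof that may depend on the input. Completeness is $2/3$ and soundness error is $1/3$.

\begin{corollary}\label{cor:qma}
If every $\PP$ language has a $\QMA\qpoly$ protocol with proofs of $O(n^{1-\epsilon})$ qubits for some $\epsilon>0$, then $\CH=\PP=\APP$. If every $\PP$ language has one with proofs of at most $cn/3$ qubits, then the collapse of Theorem~\ref{thm:linear} holds.
\end{corollary}
\begin{proof}
It suffices to turn a protocol with $w$-qubit proofs into an algorithm with advantage $4^{-w}/16$. Let $H$ be the verifier's acceptance operator on the proof, given the input and the correct advice. Let $\mathcal R=V^\dagger(2\Pi_{\mathrm{acc}}-I)V$, where $V$ is the verifier's unitary. Take one maximally mixed proof and $w+1$ copies of the advice and ancillas. For each copy independently, choose the identity or $\mathcal R$ with equal probability, acting on that copy and the proof. The Hadamard test on the product of these unitaries gives a sign with mean $2^{-w}\tr H^{w+1}$. This mean is at least $2\cdot3^{-w-1}$ on members and at most $3^{-w-1}$ on nonmembers. Mix it equally with a coin of mean $-\frac32\cdot3^{-w-1}$. The advantage is $3^{-w}/12$, which leaves room to round the coin's bias.
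\end{proof}

Finally, we use the case distinction of \cite{Aar06a,Yir} to obtain an unconditional bound.

\begin{theorem}\label{thm:lower}
For every fixed $k$ there is $L\in\PP$ with the following property. For no $\epsilon>0$ do quantum circuits of size $n^k$ with quantum advice decide $L$ with advantage $2^{-n^{1-\epsilon}}$ at all large lengths.
\end{theorem}
\begin{proof}
If \eqref{eq:H} fails, any language witnessing the failure will do, since the circuits can be included in the advice. Otherwise $\CH=\PP$ by Theorem~\ref{thm:main}, and it suffices to find $L$ in $\CH$.

Take $k$ to be a positive integer and put $q=n^{k+1}$. For a polynomial $a$ of degree less than $2q$ over $\F_{2^n}$, let $L_a(x)$ be the first bit of $a(x)$. There are $2^{O(n^k\log n)}$ circuits $C$ of size $n^k$, each using $m=O(n^k)$ advice qubits. Let $O_C$ be the observable of $C$, and put $M_{C,a}=\E_x(-1)^{L_a(x)}O_C(x)$. For random $a$ the bits $L_a(x)$ are $2q$-wise independent. So only tuples $(x_1,\dots,x_{2q})$ that split into equal pairs contribute to $\E_a\tr M_{C,a}^{2q}$, which is therefore at most $2^m(2q)^q2^{-nq}$. For large $n$, some $a$ thus satisfies
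\[
\sum_C\tr M_{C,a}^{2q}\le(4q/2^n)^q .
\]
This is a $\PP$ condition on $a$, so the first such $a$ can be found in $\CH$. Let $L=L_a$ at length $n$. By \eqref{eq:obs}, the advantage of any $C$ with any advice is at most $\|M_{C,a}\|\le2\sqrt q\,2^{-n/2}$.
\end{proof}

Our results leave several gaps. We do not know whether the constant in Theorem~\ref{thm:linear} can be taken arbitrarily close to $1/2$, or whether its hypothesis collapses the polynomial-time hierarchy $\CH$. Theorem~\ref{thm:main} reaches $\APP$, as Yirka's theorem does, but we do not obtain his containment $\CH\subseteq\YQP\subseteq\QMA$ from our weaker hypothesis. We also leave open whether Corollary~\ref{cor:qma} holds for proofs of arbitrary polynomial length.

\end{document}
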